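\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{remark}{Remark}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\title{Dirichlet-Neumann and Neumann-Dirichlet algorithms in time for parabolic control problems: final targets, many subdomains and nonsymmetric operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the time domain decomposition algorithms of Dirichlet-Neumann and Neumann-Dirichlet type proposed by Gander and Lu for parabolic optimal control. Their optimal relaxation parameters were established for two subdomains, a symmetric spatial operator and no final target. We determine these parameters for every weight of the final target, and characterize exactly when the known formulas remain optimal. We then use the conservation of the Hamiltonian to treat many subdomains. Without final target, the Neumann-Dirichlet algorithm for the state converges for every matrix, every partition and every relaxation parameter in $(0,1]$, and this statement fails for every positive weight. For symmetric positive semi-definite operators, equal subdomains and any weight, we find the best relaxation parameter and convergence factor that are uniform in the number of subdomains. We also obtain estimates for advection-diffusion operators that do not depend on the spatial mesh or on the number of subdomains.
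\end{abstract}

\paragraph{Keywords:}
Time domain decomposition, Dirichlet-Neumann algorithm, Neumann-Dirichlet algorithm, Parabolic optimal control, Optimal relaxation, Weak scalability.

\paragraph{MSC codes:}
65M12, 65M55, 65Y05, 49N10.

\section{Introduction}

The optimal control of a diffusion process couples an equation running forward in time with one running backward. All time levels must be computed together, which makes it attractive to split the time interval among several processors. Our model problem is to minimize, for a target $\hat y$ and weights $\gamma\ge0$, $\nu>0$,
\begin{equation}\label{eq:J}
\frac12\|y-\hat y\|^2_{L^2(\Omega\times(0,T))}+\frac\gamma2\|y(T)-\hat y(T)\|^2_{L^2(\Omega)}+\frac\nu2\|u\|^2_{L^2(\Omega\times(0,T))}
\end{equation}
under the constraint
\begin{equation}\label{eq:state}
\partial_ty+\mathcal Ly=u\ \text{ in }\Omega\times(0,T),\qquad y(0)=y_0.
\end{equation}
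Here $\mathcal L$ is an elliptic operator with homogeneous boundary conditions, such as $-\Delta$ or $-\Delta+\mathbf c\cdot\nabla$; see~\cite{Lions1971,Troltzsch2010} for the general theory.

Time domain decomposition for control problems is treated in the monograph~\cite{Lagnese2004}. Schwarz methods with two time subdomains were analyzed for~\eqref{eq:J}-\eqref{eq:state} by diagonalization in~\cite{Cocquet2026,GanderKwok2016,GanderLuSchwarz}, and by energy estimates in~\cite{Kwok2017}, where advection-diffusion is also considered. Lu and Vanzan~\cite{LuVanzan2026} recently proved weak scalability of the parallel Schwarz method in time, for equal subdomains, $\gamma=0$ and a diagonalizable operator with positive eigenvalues.

Dirichlet-Neumann (DN) and Neumann-Dirichlet (ND) methods originate in spatial decomposition~\cite{Bjorstad1986}, and chains of spatial subdomains are studied in~\cite{Chaouqui2018,GKM2021}. Gander and Lu~\cite{GanderLu} transferred them to the time variable; see also~\cite{GanderLuII} for Neumann-Neumann methods. They obtained six algorithms, DN$_i$ and ND$_i$ for $i=1,2,3$, and computed their convergence factors for two subdomains $(0,\alpha)$ and $(\alpha,T)$. For the four algorithms with $i=2,3$ they derived relaxation parameters by equioscillation between the eigenvalues $0$ and $\infty$, and proved them optimal when $\gamma=0$. They left open the case $\gamma>0$ and the case of many subdomains.

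We first settle the case $\gamma>0$. For DN$_2$ and ND$_2$, the parameters of~\cite{GanderLu} are optimal if and only if $\gamma=0$ or $\alpha\le T/2$. For DN$_3$ and ND$_3$, they are optimal exactly up to an explicit threshold on $\gamma$. In the remaining cases the optimum is determined by one interior extremum, which we prove to be unique, except that beyond a second threshold no parameter makes DN$_3$ work for all eigenvalues. We then remove the restrictions to two subdomains and to symmetric operators for DN$_2$ and ND$_2$. If $\gamma=0$, ND$_2$ converges with no assumption on the discretized operator or on the partition. For a symmetric operator with smallest eigenvalue $\lambda_{\min}\ge0$, any $\gamma\ge0$ and $N$ subdomains of length $\Delta T$, the relaxation parameter $\frac12$ gives
\[
\rho_{\text{ND}_2}\le\frac1{\cosh\big(\Delta T\sqrt{\lambda_{\min}^2+\nu^{-1}}\big)},
\]
and no parameter improves on this bound by more than $O(N^{-2})$.

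Section~\ref{sec:2} sets up the optimality system. Two subdomains are treated in Section~\ref{sec:3}, and many subdomains in Section~\ref{sec:4}. Section~\ref{sec:5} contains numerical examples, and Section~\ref{sec:6} our conclusions.

\section{Semi-discrete optimality system and its scaling}\label{sec:2}

We replace $\mathcal L$ by a matrix $A\in\R^{n\times n}$ and eliminate the control through $\lambda=\nu u$, where $\lambda$ is the adjoint state. The errors of the algorithms satisfy the homogeneous optimality system $\dot y+Ay=\nu^{-1}\lambda$, $\dot\lambda-A^T\lambda=y$, with $y(0)=0$ and $\lambda(T)+\gamma y(T)=0$, see~\cite[Section 2]{GanderLu}. From now on, $t$, $A$ and $\lambda$ stand for the scaled quantities $t/\sqrt\nu$, $\sqrt\nu A$ and $\lambda/\sqrt\nu$. With $g:=\gamma/\sqrt\nu$, the system becomes
\begin{equation}\label{eq:sys}
\dot y+Ay=\lambda,\qquad \dot\lambda-A^T\lambda=y,
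\end{equation}
together with
\begin{equation}\label{eq:bc}
y=0\ \text{ at }t=0,\qquad \lambda+gy=0\ \text{ at }t=T/\sqrt\nu.
\end{equation}

If $A$ is symmetric positive semi-definite, \eqref{eq:sys} splits into scalar problems, one for each eigenvalue $d\ge0$. We write
\[
a:=\frac\alpha{\sqrt\nu},\qquad b:=\frac{T-\alpha}{\sqrt\nu},\qquad d=\sinh\varphi,\qquad \sigma:=\sqrt{1+d^2}=\cosh\varphi,
\]
\[
\omega:=d+g,\qquad \beta:=1-gd,\qquad \tau:=\tanh(\sigma b).
\]
Each mode solves $\ddot y=\sigma^2y$. At $t=a$, the solutions satisfying the initial condition have $y=W\lambda$, and those satisfying the final condition have $\lambda=-Qy$, where
\[
W(d)=\frac1{\sigma\coth(\sigma a)+d},\qquad Q(d)=\frac{g\sigma+\beta\tau}{\sigma+\omega\tau}.
\]
As usual in linear-quadratic control~\cite{Lions1971}, these quotients solve Riccati equations. Let $\psi(t;x,c)$ be the solution of $\dot\psi=1+2x\psi-\psi^2$ with $\psi(0)=c\ge0$. It exists and is positive for all $t>0$. Differentiating the quotients with~\eqref{eq:sys} gives
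\[
W=\psi(a;-d,0),\qquad Q=\psi(b;-d,g),\qquad Y:=1/Q=\psi(b;d,1/g),
\]
the last identity for $g>0$. In Sections~\ref{sec:2} and~\ref{sec:3}, a prime on a function of $d$ denotes its derivative in $d$.

\begin{lemma}\label{lem:ric}
For $d\ge0$ we have $Q'<0$, $W'>-1$ and $W''>0$. If $g>0$, then $Y'(0)<1$, and $Y''(d)>0$ whenever $Y'(d)\le1$.
\end{lemma}
\begin{proof}
The functions $v:=\partial_x\psi$ and $\tilde v:=\partial_x^2\psi$ vanish at $t=0$ and satisfy
\[
\dot v=2\psi+2(x-\psi)v=2x+2(x-\psi)(v-1),\qquad \dot{\tilde v}=2v(2-v)+2(x-\psi)\tilde v.
\]
Hence $v>0$ for $t>0$. With $I(t):=\exp(-2\int_0^t(x-\psi))$, we also have $I(v-1)=-1+2x\int_0^tI$. Thus $v<1$ if $x\le0$, and for any $x$ the inequality $v(t)\le1$ implies $v\le1$ on $[0,t]$. In that case $2v(2-v)>0$ on $(0,t]$, so $\tilde v(t)>0$. All the claims follow.
\end{proof}

\begin{remark}
The reduction to scalar problems needs a common eigenbasis of $A$ and $A^T$, which advection-diffusion matrices do not have in general. In Section~\ref{sec:4} we therefore work with~\eqref{eq:sys} directly.
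\end{remark}

\section{Dirichlet-Neumann and Neumann-Dirichlet algorithms for two subdomains}\label{sec:3}

In this section $A$ is symmetric positive semi-definite, $\Omega_1:=(0,a)$ and $\Omega_2:=(a,a+b)$. Each algorithm of~\cite{GanderLu} solves~\eqref{eq:sys}-\eqref{eq:bc} alternately in $\Omega_1$ and $\Omega_2$. It takes from the other subdomain the interface quantity listed in Table~\ref{tab:alg}, and relaxes one of the two with a parameter $\theta$, which we allow to be any positive number. It is shown in~\cite[Section 3]{GanderLu} that one iteration multiplies the error in mode $d$ by $1-\theta(1+r(d))$, with $r$ as in Table~\ref{tab:alg} and
\begin{align}
q&:=\frac{Q}{Q+d}\,\frac{\sigma}{\sigma+d\tanh(\sigma a)},\qquad
\tilde q:=\frac{g\sigma\tau+\beta}{(\sigma+d\coth(\sigma a))(\sigma+\omega\tau)},\label{eq:q}\\
R&:=\tanh(\sigma a)\frac{\sigma\tau+\omega}{\sigma+\omega\tau}=\frac{\tanh(\sigma a)}{\sigma}(Q+d),\label{eq:R}\\
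\tilde R&:=\coth(\sigma a+\varphi)\frac{g\sigma\tau+\beta}{g\sigma+\beta\tau}=\frac{Y-d}{W+d}.\label{eq:Rt}
\end{align}

\begin{table}[ht]
\centering
\begin{tabular}{c|cc|cc|cc}
&\multicolumn{2}{c|}{Category I}&\multicolumn{2}{c|}{Category II}&\multicolumn{2}{c}{Category III}\\
&DN$_1$&ND$_1$&DN$_2$&ND$_2$&DN$_3$&ND$_3$\\ \hline
$\Omega_1$&$\lambda$&$\dot\lambda$&$y$&$\dot y$&$\lambda$&$\dot\lambda$\\
$\Omega_2$&$\dot y$&$y$&$\dot y$&$y$&$\dot\lambda$&$\lambda$\\ \hline
$r$&$-q$&$-\tilde q$&$1/R$&$R$&$1/\tilde R$&$\tilde R$
\end{tabular}
\caption{Interface quantities and the function $r$ for the six algorithms.}
\label{tab:alg}
\end{table}

The optimal parameter $\theta^\star$ minimizes $\sup_d|1-\theta(1+r(d))|$. As in~\cite{GanderLu}, $d$ ranges over $[0,\infty)$ unless stated otherwise. If $r$ has infimum $r_->-1$ and supremum $r_+<\infty$, the unique minimizer and the minimum are
\begin{equation}\label{eq:opt}
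\theta^\star=\frac2{2+r_-+r_+},\qquad \rho^\star=\frac{r_+-r_-}{2+r_-+r_+}<1.
\end{equation}
The task is thus to find the range of $r$. Both $R$ and $\tilde R$ tend to $1$ as $d\to\infty$, and
\[
R(0)=\frac1{\tilde R(0)}=R_0:=\tanh a\,\frac{\tanh b+g}{1+g\tanh b}.
\]
Using these two end values in~\eqref{eq:opt} gives the parameters of~\cite{GanderLu},
\begin{equation}\label{eq:GL}
\theta^0_{\text{ND}_2}=\theta^0_{\text{DN}_3}=\frac2{3+R_0},\qquad
\theta^0_{\text{DN}_2}=\theta^0_{\text{ND}_3}=\frac2{3+1/R_0}.
\end{equation}

\subsection{Category I}

Since $q(0)=\tilde q(0)=1$, these two algorithms stagnate at $d=0$, and we only consider positive eigenvalues.

\begin{theorem}\label{thm:I}
Let $\gamma\ge0$. For eigenvalues in $[d_{\min},\infty)$ with $d_{\min}>0$, the algorithm DN$_1$ has
\[
\theta^\star=\frac2{2-q(d_{\min})}>1,\qquad \rho^\star=\frac{q(d_{\min})}{2-q(d_{\min})}.
\]
The algorithm ND$_1$ with $\theta=1$ converges in the mode $d>0$ if and only if
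\[
g\big(d-(2\sigma+d\coth(\sigma a))\tau\big)<1+(\sigma+d\coth(\sigma a))(\sigma+d\tau).
\]
\end{theorem}
\begin{proof}
The first factor of $q$ in~\eqref{eq:q} decreases to $0$ by Lemma~\ref{lem:ric}. The second equals $1/(1+\tanh\varphi\tanh(\sigma a))$ and decreases as well. The first claim follows from~\eqref{eq:opt}. Next, $1-\tilde q=d(1+WQ)/(W+d)>0$, and the stated inequality is a rearrangement of $\tilde q>-1$.
\end{proof}

In particular ND$_1$ with $\theta=1$, which converges for $\gamma=0$ by~\cite{GanderLu}, diverges in any given mode $d>0$ when $b$ is small and $g$ is large.

\subsection{Category II}

Both algorithms are governed by $R$, whose shape can be described completely.

\begin{theorem}\label{thm:shape}
If $\gamma=0$ or $\alpha\le\frac T2$, then $R$ is strictly increasing on $[0,\infty)$. Otherwise, the equation
\begin{equation}\label{eq:dstar}
\Big(b(\omega^2-\sigma^2)+g-\frac1d\Big)\frac{\sinh(2\sigma a)}a=(\sigma^2+\omega^2)\sinh(2\sigma b)+2\sigma\omega\cosh(2\sigma b)
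\end{equation}
has exactly one solution $d_\star>0$, and $R$ increases strictly on $[0,d_\star]$ and decreases strictly on $[d_\star,\infty)$.
\end{theorem}
\begin{proof}
Let $d>0$, and set $s(x):=\sinh(x)/x$, $\xi:=2\sigma b$ and $v:=2db$, so that $\xi^2=v^2+4b^2$. Differentiating~\eqref{eq:R} gives
\[
\sigma\frac{\d\log R}{\d\sigma}=\frac1{s(2\sigma a)}-\frac mZ,
\]
where
\[
\begin{aligned}
m&:=b(\omega^2-\sigma^2)+\omega-\frac{\sigma^2}d=g(1+v+bg)-b-\frac{2b}v,\\
Z&:=b(\sigma^2+\omega^2)s(\xi)+\omega\cosh\xi>0.
\end{aligned}
\]
Thus $R'$ has the sign of $Z-m\,s(2\sigma a)$, whose zeros are the solutions of~\eqref{eq:dstar}. In particular $R'>0$ wherever $m\le0$, which covers the case $g=0$. We have
\[
Z-m\,s(\xi)=\sigma^2\Big(2b+\frac1d\Big)s(\xi)+\omega\big(\cosh\xi-s(\xi)\big).
\]
With $M(\xi):=\xi^2/(\xi\coth\xi-1)$, this leads to the factorization
\begin{equation}\label{eq:fact}
Z-m\,s(2\sigma a)=\big(\cosh\xi-s(\xi)\big)\,P\,\Big(1-\frac mPX\Big),
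\end{equation}
where
\[
P:=\omega+\frac1{2b}\Big(1+\frac1v\Big)M(\xi),\qquad X:=\frac{s(\xi a/b)-s(\xi)}{\cosh\xi-s(\xi)}.
\]
The first two factors in~\eqref{eq:fact} are positive. If $a\le b$, then $X\le0$, so $R'>0$ also where $m>0$. This proves the first claim.

Let now $g>0$ and $a>b$. Then $m$ increases from $-\infty$ to $\infty$. It suffices to show that, on the half-line where $m>0$, the product $(m/P)X$ increases strictly from $0$ to $\infty$.

The numerator and the denominator of $X$ are power series in $\xi^2$ without constant term and with positive coefficients. For $k\ge1$, the quotient of their coefficients of $\xi^{2k}$ is
\[
\frac{(a/b)^{2k}-1}{2k}=\int_1^{a/b}x^{2k-1}\,\d x,
\]
which increases with $k$. A quotient of power series with positive coefficients is increasing on the positive axis when the quotients of the coefficients increase~\cite{Biernacki1955}. Hence $X$ is positive and increasing, and it clearly tends to $\infty$.

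For $m/P$ we use the inequalities $M(\xi)>\xi+1>v+1$ and $\d M/\d\xi<1$, proved in Appendix~\ref{sec:app}. Since $2bP=2bg+v+(1+1/v)M$, the first gives $bP>1+v+bg$, and so $m/(bP)<g$. Together they give
\[
2\frac{\d(bP)}{\d v}=1+\frac{v+1}\xi\frac{\d M}{\d\xi}-\frac M{v^2}<1+\frac{v+1}v-\frac{v+1}{v^2}<2.
\]
As $\d m/\d v>g$, we obtain for $m>0$
\[
bP\,\frac{\d}{\d v}\Big(\frac m{bP}\Big)=\frac{\d m}{\d v}-\frac m{bP}\frac{\d(bP)}{\d v}>g-g=0.
\]
Thus $m/P$ increases strictly from $0$, which completes the proof.
\end{proof}

\begin{corollary}\label{cor:II}
For all $\gamma\ge0$, $\nu>0$ and $\alpha\in(0,T)$,
\[
\theta^\star_{\text{ND}_2}=\frac2{2+R_-+R_+},\qquad \theta^\star_{\text{DN}_2}=\frac2{2+1/R_-+1/R_+},
\]
where $R_-=\min(R_0,1)$, and $R_+=1$ if $\gamma=0$ or $\alpha\le\frac T2$, while $R_+=R(d_\star)$ otherwise. In the first case the parameters~\eqref{eq:GL} are optimal. In the second case $\theta^\star_{\text{ND}_2}<\theta^0_{\text{ND}_2}$ and $\theta^\star_{\text{DN}_2}>\theta^0_{\text{DN}_2}$.
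\end{corollary}
\begin{proof}
By Theorem~\ref{thm:shape}, $R_-$ and $R_+$ are the infimum and the supremum of $R$, and we apply~\eqref{eq:opt}. In the first case $(R_-,R_+)=(R_0,1)$. In the second case $R_+>\max(R_0,1)$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:shape} also gives $\theta^\star$ for any spectral interval $[d_{\min},d_{\max}]$. One takes $R_-=\min(R(d_{\min}),R(d_{\max}))$, and $R_+$ is the value of $R$ at the point of the interval closest to $d_\star$, or at $d_{\max}$ in the monotone case.
\end{remark}

\subsection{Category III}

The function $\tilde R$ can fall below $1$, and even below $0$. These two events correspond to the thresholds
\[
g_1:=\Big(\sup_{d\ge0}\big(d+\sigma\tanh(\varphi-\sigma(b-a))\big)\Big)^{-1},\qquad
g_0:=\Big(\sup_{d\ge0}(d-\sigma\tau)\Big)^{-1}.
\]
Both functions under the supremum exceed $d-\sigma$, which tends to $0$, so $g_0,g_1\in[0,\infty]$. Note also that $1+\tilde R=(Y+W)/(W+d)>0$.

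\begin{theorem}\label{thm:shapeIII}
For all $\gamma\ge0$ we have $\sup\tilde R=\max(1/R_0,1)$. If $g\le g_1$, then $\inf\tilde R=1$. If $g>g_1$, then $\tilde R$ has exactly one critical point $\tilde d_\star$ with $\tilde R(\tilde d_\star)<1$, and
\[
\inf\tilde R=\tilde R(\tilde d_\star)<\min(1/R_0,1).
\]
Finally, $\inf\tilde R>0$ if and only if $g<g_0$.
\end{theorem}
\begin{proof}
For $g=0$, the function $\tilde R=\coth(\sigma a+\varphi)\coth(\sigma b)$ decreases to $1$, and $g_0>0$ since $d-\sigma\tau$ is bounded. Let $g>0$ and $x:=\beta/(g\sigma)\in(-1,1/g]$. Then
\[
\tilde R=\coth(\sigma a+\varphi)\frac{\tau+x}{1+x\tau}\le\coth(\sigma a)\frac{g\tau+1}{g+\tau}.
\]
If $g\le1$, the right-hand side decreases in $\sigma$, so it is at most $1/R_0$. If $g>1$, it is at most $\tanh(\sigma b_1)/\tanh(\sigma a)$ with $b_1:=b+\artanh(1/g)$. The logarithmic derivative of this quotient in $\sigma$ is $2b_1/\sinh(2\sigma b_1)-2a/\sinh(2\sigma a)$, which has the sign of $a-b_1$. The quotient therefore lies between its value $1/R_0$ at $\sigma=1$ and its limit $1$. This gives the supremum.

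We next study $I:=\{d\ge0:\tilde R(d)<1\}$. On $I$ we have $x<1$, that is, $g\exp(\varphi)>1$. Under this condition $x=\tanh\eta$, where
\[
\eta=\frac12\log\frac{1+g\exp(-\varphi)}{g\exp(\varphi)-1}
\]
is a decreasing convex function of $\varphi$, and
\[
\tilde R=\frac{\tanh G}{\tanh F},\qquad F:=a\cosh\varphi+\varphi,\qquad G:=b\cosh\varphi+\eta.
\]
The difference $G-F$ is convex in $\varphi$ if $b\ge a$ and decreasing if $b<a$, so $I$ is an interval. Moreover, $d\in I$ if and only if $x<\tanh(\varphi-\sigma(b-a))$. Hence $I$ is nonempty if and only if $g>g_1$, which settles the case $g\le g_1$.

Let $g>g_1$. From~\eqref{eq:Rt},
\[
(W+d)\tilde R'=Y'-1-\tilde R\,(W'+1),
\]
so $\tilde R'(0)<0$ by Lemma~\ref{lem:ric}. The infimum is thus attained at a positive point of $I$ and is less than $\min(1/R_0,1)$. Since $I$ is an interval, uniqueness follows once we show that every critical point in $I$ is a strict local minimum.

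At a critical point with $\tilde R\le0$, we have $Y'\le1$, and Lemma~\ref{lem:ric} gives $(W+d)\tilde R''=Y''-\tilde RW''>0$. At a critical point with $0<\tilde R<1$, we have $0<G<F$ and $G_\varphi/\sinh(2G)=F_\varphi/\sinh(2F)=:c>0$. At that point,
\[
\frac12(\log\tilde R)_{\varphi\varphi}=c\Big(\frac{G_{\varphi\varphi}}{G_\varphi}-\frac{F_{\varphi\varphi}}{F_\varphi}\Big)+2c^2\big(\cosh(2F)-\cosh(2G)\big).
\]
This is positive, because $\eta_\varphi<0\le\eta_{\varphi\varphi}$ implies $G_{\varphi\varphi}/G_\varphi>\coth\varphi>F_{\varphi\varphi}/F_\varphi$.

Finally, $\tilde R$ has the sign of $g\sigma\tau+\beta=1-g(d-\sigma\tau)$. As $d-\sigma\tau$ tends to $0$, its supremum is attained whenever it is positive. The last claim follows.
\end{proof}

\begin{corollary}\label{cor:III}
Let $\tilde R_+:=\max(1/R_0,1)$, and let $\tilde R_-:=1$ if $g\le g_1$ and $\tilde R_-:=\tilde R(\tilde d_\star)$ otherwise. Then
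\[
\theta^\star_{\text{ND}_3}=\frac2{2+\tilde R_-+\tilde R_+}\ \text{ for all }g,\qquad
\theta^\star_{\text{DN}_3}=\frac2{2+1/\tilde R_-+1/\tilde R_+}\ \text{ for }g<g_0.
\]
Each of them coincides with~\eqref{eq:GL} if and only if $g\le g_1$. If $g\ge g_0$, the convergence factor of DN$_3$ is unbounded in $d$ for every $\theta>0$. In every mode with $g(d-\sigma\tau)>1$, DN$_3$ diverges for every $\theta>0$.
\end{corollary}
\begin{proof}
The formulas and the comparison follow from~\eqref{eq:opt} and Theorem~\ref{thm:shapeIII}. If $g\ge g_0$, then $\tilde R$ has a zero. If $g(d-\sigma\tau)>1$, then $-1<\tilde R<0$, so $1-\theta(1+1/\tilde R)>1$.
\end{proof}

\begin{remark}\label{rem:L}
Let $L:=\max_{\varphi\ge0}\varphi/\cosh\varphi=0.6627\ldots$ be the Laplace limit constant. Writing $d=\sigma\tanh\varphi$, we see that $g_0=\infty$ if and only if $b\ge L$, that $g_1=\infty$ if and only if $b-a\ge2L$, and that $g_1=0$ if $a\ge b$. Thus DN$_3$ can be made convergent for all weights $\gamma$ exactly when $T-\alpha\ge L\sqrt\nu$. The parameters~\eqref{eq:GL} of Category III are optimal for all $\gamma$ exactly when $T-2\alpha\ge2L\sqrt\nu$, and for no $\gamma>0$ when $\alpha\ge\frac T2$.
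\end{remark}

\section{Dirichlet-Neumann and Neumann-Dirichlet algorithms for many subdomains}\label{sec:4}

Let now $A$ be any real matrix, with symmetric part $H$ and skew-symmetric part $K$. We write $H\ge0$ if $H$ is positive semi-definite. For $N\ge2$ we take $0=t_0<\dots<t_N=T/\sqrt\nu$, and set $\Omega_j:=(t_{j-1},t_j)$, $h_j:=t_j-t_{j-1}$ and $h:=\min_jh_j$. The algorithms of Category II extend to this setting by sweeping, as is done for spatial chains in~\cite{Chaouqui2018,GKM2021}.

Given interface data $f_1^{k-1},\dots,f_{N-1}^{k-1}$, the algorithm ND$_2$ solves~\eqref{eq:sys} in $\Omega_1,\dots,\Omega_N$, in this order, with the conditions~\eqref{eq:bc} and, for $j=1,\dots,N-1$,
\begin{equation}\label{eq:ND}
\dot y_j^k(t_j)=f_j^{k-1},\qquad y_{j+1}^k(t_j)=y_j^k(t_j),\qquad f_j^k:=(1-\theta)f_j^{k-1}+\theta\dot y_{j+1}^k(t_j).
\end{equation}
The algorithm DN$_2$ runs through the subdomains in the opposite order, with
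\begin{equation}\label{eq:DN}
\dot y_{j+1}^k(t_j)=f_j^{k-1},\qquad y_j^k(t_j)=y_{j+1}^k(t_j),\qquad f_j^k:=(1-\theta)f_j^{k-1}+\theta\dot y_j^k(t_j).
\end{equation}
We denote by $\rho(\theta)$ the spectral radius of the map $f^{k-1}\mapsto f^k$.

\begin{remark}
For $N=2$, \eqref{eq:ND} is the algorithm ND$_2$ of~\cite{GanderLu}, and~\eqref{eq:DN} is their DN$_2$ started with the Neumann solve, which has a similar iteration matrix. The sweeps can be pipelined as in~\cite{Ong2018}. In~\eqref{eq:ND}, all solves with the same value of $j+2k$ are independent, so $k$ iterations take $N+2k-2$ parallel stages.
\end{remark}

We allow complex solutions of~\eqref{eq:sys}, with $\ip uv:=v^*u$, and define
\[
e:=|\lambda|^2+|y|^2,\qquad \delta:=|\lambda|^2-|y|^2,\qquad p:=\ip\lambda y,
\]
\[
E:=|\dot y|^2-|Ay|^2-|y|^2=\delta-2\re\ip{Ay}\lambda.
\]
These quantities satisfy
\begin{equation}\label{eq:id}
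\dot E=0,\qquad \dot p=e,\qquad \dot\delta=2\ip{H\lambda}\lambda+2\ip{Hy}y,\qquad e^2\ge\delta^2+4|p|^2.
\end{equation}
The first relation is the classical conservation of the Hamiltonian. It follows on multiplying $\ddot y+2K\dot y=(A^TA+I)y$ by $\dot y$ and taking real parts. The next two follow directly from~\eqref{eq:sys}, and the last is the Cauchy-Schwarz inequality.

We check that the subproblems are well posed, for which uniqueness suffices. If $y=0$ at one end of an interval and $\dot y=0$ at the other, then $E\ge0$ at the first end and $E\le0$ at the second. Hence $E=0$, and $y$ vanishes together with its Cauchy data. If $y=0$ at the left end, and $y=0$ or $\lambda+gy=0$ at the right end, then $\dot p=e$ gives $\int e\le0$. The same holds on $\Omega_N$ with $\dot y(t_{N-1})=0$ if $H\ge0$, since then $\re p=\ip{Hy}y\ge0$ at $t_{N-1}$. So ND$_2$ is well defined for every $A$, and DN$_2$ whenever $H\ge0$.

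Let $\Y$ be the space of continuous functions $y$ that solve~\eqref{eq:sys} in each $\Omega_j$, with $\lambda=\dot y+Ay$, and satisfy~\eqref{eq:bc}. Let $D^\pm y:=(\dot y(t_j^\pm))_{j=1}^{N-1}$. By well-posedness, $D^-$ is bijective, and so is $D^+$ if $H\ge0$. The iteration matrices of ND$_2$ and DN$_2$ are
\[
(1-\theta)I+\theta D^+(D^-)^{-1}\qquad\text{and}\qquad(1-\theta)I+\theta D^-(D^+)^{-1}.
\]
Let $E_j$ be the value of $E$ in $\Omega_j$. Continuity of $y$ gives $|\dot y(t_j^-)|^2-|\dot y(t_j^+)|^2=E_j-E_{j+1}$. In the sum over $j$ all interior subdomains cancel, and we obtain
\begin{equation}\label{eq:tele}
|D^-y|^2-|D^+y|^2=E_1-E_N\qquad\text{for all }y\in\Y,
\end{equation}
where, by~\eqref{eq:bc},
\begin{equation}\label{eq:ends}
E_1=|\dot y(0)|^2=\delta(0),\qquad E_N=(g^2-1)|y(t_N)|^2+2g\ip{Hy(t_N)}{y(t_N)}.
\end{equation}
We also introduce the jumps $J:=D^-y-D^+y$, and the energies $\E_j:=\int_{\Omega_j}e$ for $j<N$ and $\E_N:=\int_{\Omega_N}e+g|y(t_N)|^2$. Integrating $\dot p=e$ yields
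\begin{equation}\label{eq:energy}
\E:=\sum_{j=1}^N\E_j=\sum_{j=1}^{N-1}\ip{J_j}{y(t_j)},
\end{equation}
so $J\ne0$ if $y\ne0$.

An eigenvector of either iteration corresponds to a nonzero $y\in\Y$ with $D^+y=-rD^-y$ for some $r\in\mathbb C$. Since $J\neq0$, we have $r\ne-1$. With $w:=(1-r)/(1+r)$ we find $D^\mp y=\frac12(w\pm1)J$, and~\eqref{eq:tele} becomes
\begin{equation}\label{eq:w}
|J|^2\re w=E_1-E_N.
\end{equation}
The eigenvalue is $1-2\theta/(1\pm w)$, with the upper sign for ND$_2$ and the lower sign for DN$_2$, and
\begin{equation}\label{eq:mod}
\Big|1-\frac{2\theta}{1\pm w}\Big|^2=1-\frac{4\theta(1\pm\re w-\theta)}{|1\pm w|^2}.
\end{equation}

\subsection{Neumann-Dirichlet algorithm \texorpdfstring{(ND$_2$)}{ND2}}

Without final target, both terms on the right of~\eqref{eq:tele} have a favorable sign.

\begin{theorem}\label{thm:ND}
If $\gamma=0$, the algorithm ND$_2$~\eqref{eq:ND} converges for every matrix $A$, every partition and every $\theta\in(0,1]$, and the Euclidean norm of $f^k$ never increases. If $\gamma>0$, there are a scalar $A>0$ and a partition for which it diverges for every $\theta>0$.
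\end{theorem}
\begin{proof}
For $g=0$ we have $E_1-E_N=|\dot y(0)|^2+|y(t_N)|^2$. By~\eqref{eq:tele}, $D^+(D^-)^{-1}$ has norm at most $1$, and so has the iteration matrix. For an eigenvector, $\dot y(0)=0$ would give $y=0$ in $\Omega_1$, and then in all subdomains in turn, because $\dot y(t_j^+)=-r\dot y(t_j^-)$. Hence $\re w>0$ by~\eqref{eq:w}, and~\eqref{eq:mod} gives convergence.

For $g>0$, choose $a>b>0$ with $a+b=T/\sqrt\nu$, and $A=d_\star$. Then $R:=R(d_\star)>1$ by Theorem~\ref{thm:shape}. Take $h_1=a-(N-2)\epsilon$, $h_N=b$, and $h_j=\epsilon$ otherwise. Solve $\ddot y=\sigma^2y$ from $y(0)=0$, $\dot y(0)=1$, multiplying $\dot y$ by $-r$ at each interface. The final condition is then a polynomial equation for $r$ of degree at most $N-1$, whose roots give eigenvalues. Its coefficients are continuous in $\epsilon$, and by~\eqref{eq:R} it reduces to $(-r)^{N-1}+R=0$ at $\epsilon=0$. One root of this equation has
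\[
\re(-r)=R^{1/(N-1)}\cos\frac\pi{N-1},
\]
which exceeds $1$ for large $N$. For such an $N$ and small $\epsilon>0$, there is therefore a root with $\re(1+r)<0$. The eigenvalue $1-\theta(1+r)$ then has real part larger than $1$.
\end{proof}

\begin{remark}
For $\gamma=0$, reversing time and replacing $(y,\lambda,A)$ by $(\lambda,-y,A^T)$ preserves~\eqref{eq:sys}-\eqref{eq:bc}, and turns the transmission conditions of ND$_2$ into those of DN$_3$. The convergence statement thus holds for DN$_3$ too, defined by~\eqref{eq:DN} with $\lambda$ in place of $y$.
\end{remark}

\subsection{Dirichlet-Neumann algorithm \texorpdfstring{(DN$_2$)}{DN2}}

Here we need an upper bound for $E_1-E_N$, which rests on two estimates. First, if $\delta^2+4(\im p)^2\ge c^2$ in $\Omega_j$ for a constant $c\ge0$, then
\begin{equation}\label{eq:sinh}
\E_j\ge c\sinh h_j,\qquad\text{and}\qquad \E_j\ge c\sinh h_j\cosh h_j\ \text{ if }j\in\{1,N\}.
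\end{equation}
Indeed, for $c>0$ the function $\arsinh(2\re p/c)$ has derivative at least $2$ by~\eqref{eq:id}. Its end values satisfy $u_+-u_-\ge2h_j$, and
\[
\int_{\Omega_j}e=c\sinh\frac{u_+-u_-}2\cosh\frac{u_++u_-}2.
\]
For $j=1$ we have $u_-=0$, and for $j=N$ we have $u_+\le0$, so $|u_++u_-|\ge2h_j$ in both cases.

Second, let $H\ge0$, and let $\chi\ge0$ solve $\dot\chi=1-\chi^2$. Then
\begin{equation}\label{eq:chi}
\frac{\d}{\d t}\big(\chi|y|^2\big)\le(1-\chi^2)|y|^2+2\chi|\lambda||y|\le e.
\end{equation}
We take $\chi=\tanh(t-t_{j-1})$ in $\Omega_j$, and then apply the Cauchy-Schwarz inequality to~\eqref{eq:energy}. This gives
\begin{equation}\label{eq:trace}
\sum_{j=1}^{N-1}|y(t_j)|^2\le\E\coth h,\qquad \E\le|J|^2\coth h.
\end{equation}

\begin{theorem}\label{thm:DN}
Let $H\ge0$ and $\gamma\ge0$. For every $N$, the algorithm DN$_2$~\eqref{eq:DN} converges if $0<\theta<1-1/\sinh^2h$. For $N=2$, it also converges if $0<\theta\le\tanh^2h_1\tanh^2h_2$.
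\end{theorem}
\begin{proof}
Consider an eigenvector, and set $\delta_N:=\max(0,-\delta(t_N))$. By~\eqref{eq:ends}, $-E_N\le\delta_N$. Since $\delta$ is nondecreasing in each subdomain, $|\delta|\ge E_1$ in $\Omega_1$ and $|\delta|\ge\delta_N$ in $\Omega_N$. From~\eqref{eq:w}, \eqref{eq:sinh} and~\eqref{eq:trace},
\begin{equation}\label{eq:upper}
\re w\le\frac{\E_1+\E_N}{|J|^2\sinh h\cosh h}\le\frac1{\sinh^2h},
\end{equation}
and~\eqref{eq:mod} gives the first claim.

For $N=2$, \eqref{eq:energy} allows us to normalize $|y(t_1)|=1$, and then gives $|J|>\E_1$. Taking $\chi=\coth t$ in~\eqref{eq:chi}, we find $\E_1\ge\coth h_1$. With~\eqref{eq:sinh}, this yields $E_1\le\E_1^2/\cosh^2h_1$. If $\delta_N>0$, then at $t_1^+$ we have $\delta\le-\delta_N$ and $2|p|\ge2\E_2\ge\delta_N\sinh(2h_2)$. Hence $e\ge\delta_N\cosh(2h_2)$ there, and $2=e-\delta\ge2\delta_N\cosh^2h_2$. In all cases $\delta_N\le\E_1^2\tanh^2h_1/\cosh^2h_2$, and so
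\[
\re w<\frac1{\cosh^2h_1}+\frac{\tanh^2h_1}{\cosh^2h_2}=1-\tanh^2h_1\tanh^2h_2.
\]
The second claim follows from~\eqref{eq:mod}.
\end{proof}

\begin{remark}
For large $N$, some restriction on the partition is necessary, whatever $\gamma\ge0$. The construction in the proof of Theorem~\ref{thm:ND}, with $a\le b$ and any scalar $A\ge0$, has $R<1$. It produces a root with $\re(1+1/r)<0$, so DN$_2$ diverges for every $\theta>0$.
\end{remark}

\subsection{Optimal relaxation for symmetric matrices}

In the symmetric case we can identify the best convergence factor that holds for all $N$. We set $\sigma_{\min}:=\sqrt{1+d_{\min}^2}$, where $d_{\min}$ is the smallest eigenvalue of $A$, and $\bar\rho:=1/\cosh(\sigma_{\min}h)$.

\begin{theorem}\label{thm:sym}
Let $A$ be symmetric positive semi-definite, $\gamma\ge0$ and $N\ge2$.
\begin{enumerate}
\item[(i)] If $h_1\le\dots\le h_N$, then ND$_2$ converges for all $\theta\in(0,1]$, and $\rho(\frac12)\le\bar\rho$.
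\item[(ii)] If $\sinh^2(\sigma_{\min}h)\ge2$, then $\rho(\frac12)\le\bar\rho$ for both ND$_2$ and DN$_2$, with no ordering of the lengths.
\item[(iii)] If all $h_j$ equal $h$, and $N\to\infty$ with $A$, $g$, $h$ fixed, then both algorithms satisfy
\[
\inf_\theta\rho(\theta)\ge\bar\rho-O(N^{-2}),\qquad
\liminf_{N\to\infty}\rho(\theta)^2\ge\bar\rho^2+(1-2\theta)^2(1-\bar\rho^2).
\]
\end{enumerate}
In particular, for equal subdomains, $\theta=\frac12$ is the unique minimizer of $\sup_N\rho(\theta)$ for ND$_2$, and the minimum is $\bar\rho$.
\end{theorem}
\begin{proof}
We fix a mode $d$, and write $C:=\cosh(\sigma h)$ and $S:=\sinh(\sigma h)$. For $j<N$, let $c_j:=\coth(\sigma h_j)$ and $s_j:=1/\sinh(\sigma h_j)$. For the last subdomain, let $s_N:=0$ and
\[
c_N:=\frac{\sigma\tanh(\sigma h_N)+\omega}{\sigma+\omega\tanh(\sigma h_N)}\in\big[\tanh(\sigma h_N),\coth(\sigma h_N)\big).
\]
Solving $\ddot y=\sigma^2y$ in each subdomain gives
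\[
\dot y(t_j^-)=\sigma\big(c_jy(t_j)-s_jy(t_{j-1})\big),\qquad
\dot y(t_j^+)=-\sigma\big(c_{j+1}y(t_j)-s_{j+1}y(t_{j+1})\big).
\]
For an eigenvector we have $r\ne0$, since $D^+$ is injective. We write $r=\xi^2$ and $y(t_j)=\xi^jv_j$, and obtain
\begin{equation}\label{eq:rec}
\xi^2c_jv_j+\xi(s_{j+1}v_{j+1}-s_jv_{j-1})-c_{j+1}v_j=0,\qquad 1\le j\le N-1,
\end{equation}
with $v_0=0$. Multiplying by $\bar v_j$ and summing yields $q_-\xi^2+iq_0\xi-q_+=0$, where
\[
q_-:=\sum_{j=1}^{N-1}c_j|v_j|^2,\qquad q_+:=\sum_{j=1}^{N-1}c_{j+1}|v_j|^2,\qquad q_0:=2\sum_{j=2}^{N-1}s_j\im(v_j\bar v_{j-1}).
\]
Since $s_j\le c_j$, we have $q_0^2\le4q_-q_+$. The quadratic formula then gives $|\xi|^2=q_+/q_-$ and $\im\xi=-q_0/(2q_-)$. Using $|1-\xi^2|^2=(1-|\xi|^2)^2+4(\im\xi)^2$, we find
\[
|1-r|=\frac\Theta{q_-},\qquad \Big|1-\frac1r\Big|=\frac\Theta{q_+},\qquad \Theta:=\sqrt{(q_--q_+)^2+q_0^2}.
\]
As $|q_0|\le\sum_j(s_j+s_{j+1})|v_j|^2$, the triangle inequality in $\R^2$ gives
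\[
\Theta\le\sum_{j=1}^{N-1}m_j|v_j|^2,\qquad m_j^2:=(c_j-c_{j+1})^2+(s_j+s_{j+1})^2.
\]
For $\theta=\frac12$, the eigenvalues of ND$_2$ and DN$_2$ are $(1-r)/2$ and $(1-1/r)/2$. Since $1/C\le\bar\rho$, it suffices to prove $m_j\le2c_j/C$ for ND$_2$ and $m_j\le2c_{j+1}/C$ for DN$_2$. We claim that
\begin{equation}\label{eq:mj}
m_j^2\le2s_j^2+\frac2{\sinh^2(\sigma h_{j+1})}.
\end{equation}
For $j\le N-2$ this follows from $c_j=\sqrt{1+s_j^2}$, which implies $|c_j-c_{j+1}|\le|s_j-s_{j+1}|$. For $j=N-1$ it follows from $(c_j-c_N)^2\le s_j^2+(1-c_N)^2$ and $|1-c_N|\le\coth(\sigma h_N)-1\le1/\sinh(\sigma h_N)$.

(i) Here~\eqref{eq:mj} gives $m_j\le2s_j\le2c_j/C$. Moreover $c_{j+1}\le c_j$ for all $j$, strictly for $j=N-1$. Also $v_{N-1}\ne0$, since otherwise~\eqref{eq:rec} would force $v_1=\dots=v_{N-1}=0$. Thus $|r|=q_+/q_-<1$, and $|1-\theta-\theta r|<1$ for $\theta\in(0,1]$.

(ii) We have $S^2\ge2$. The inequality $2x+2/S^2\le4(1+x)/C^2$ holds at $x=0$ and at $x=1/S^2$, hence in between. With $x=s_j^2$ and~\eqref{eq:mj}, it gives $m_j\le2c_j/C$. For $j\le N-2$, the choice $x=s_{j+1}^2$ gives $m_j\le2c_{j+1}/C$. Finally $c_{N-1}$ and $c_N$ lie in $[S/C,C/S]$, an interval of length $1/(SC)$, so
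\[
m_{N-1}^2\le\frac{1+C^2}{S^2C^2}\le\frac{4S^2}{C^4}\le\frac{4c_N^2}{C^2}.
\]

(iii) Take $d=d_{\min}$, so that $\bar\rho=1/C$. For complex $\zeta$ near $0$, set
\[
\xi(\zeta):=\exp\big(-i\arcsin(C^{-1}\cos\zeta)\big),\qquad v_j:=i^j\sin(j\zeta).
\]
Then $C(\xi-1/\xi)=-2i\cos\zeta$ and $v_{j+1}-v_{j-1}=2i\cos(\zeta)\,v_j$, so~\eqref{eq:rec} holds for $j\le N-2$. The last equation becomes
\[
\sin(N\zeta)=z\sin((N-1)\zeta),\qquad z(\zeta):=-i\,\frac{C-Sc_N}{\xi(\zeta)},
\]
where $|z(0)|\le1/C<1$. Equivalently,
\[
\exp(2iN\zeta)=\frac{1-z\exp(i\zeta)}{1-z\exp(-i\zeta)}=:\exp(2i\Phi(\zeta)),
\]
with $\Phi$ analytic near $0$, independent of $N$, and $\Phi(0)=0$. By the implicit function theorem in the parameter $1/N$, the equation $\zeta=(\pi+\Phi(\zeta))/N$ has a solution $\zeta_N=\pi/N+O(N^{-2})$ for large $N$. It gives $v_1\ne0$, hence an eigenvector. Since $\xi$ is even in $\zeta$,
\[
r=\exp(-2i\arcsin\bar\rho)+O(N^{-2}).
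\]
It follows that
\[
\min_{\theta\in\R}|1-\theta(1+r)|=\frac{|\im r|}{|1+r|}=\bar\rho+O(N^{-2}),
\]
and that $|1-\theta(1+r)|^2\to\bar\rho^2+(1-2\theta)^2(1-\bar\rho^2)$ for fixed $\theta$. The same holds for $1/r=\bar r+O(N^{-2})$, which covers DN$_2$.
\end{proof}

\subsection{Convergence estimates for advection-diffusion}

We finally assume that, for some $\kappa\ge0$,
\begin{equation}\label{eq:K}
H\ge0,\qquad |Kv|^2\le\kappa\big(\ip{Hv}v+|v|^2\big)\quad\text{for all }v.
\end{equation}
For example, let $\mathcal L=-\Delta+\mathbf c\cdot\nabla$ with Dirichlet conditions and a bounded divergence-free field $\mathbf c$. Every conforming Galerkin discretization, written in an $L^2$-orthonormal basis, satisfies~\eqref{eq:K} with $\kappa=\sqrt\nu\|\mathbf c\|_\infty^2$, since $\|\mathbf c\cdot\nabla v\|\le\|\mathbf c\|_\infty\|\nabla v\|$. We define
\[
\varepsilon_{\text{DN}}:=\frac1{\sinh^2h},\qquad
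\varepsilon_{\text{ND}}:=\begin{cases}0&\text{if }\gamma=0,\\ 45(1+\kappa)\exp(-2h_N)\coth h&\text{if }\gamma>0,\end{cases}
\]
and $B>0$ by
\[
B^2:=\max(\varepsilon_{\text{DN}},\varepsilon_{\text{ND}})^2+\Big(\frac1{\sinh h}+\sqrt{10\kappa(1+\kappa)}\coth h\Big)^2.
\]

\begin{theorem}\label{thm:adv}
Assume~\eqref{eq:K}, and assume $h_N\ge1$ if $\gamma>0$. Let $\varepsilon$ stand for $\varepsilon_{\text{ND}}$ or $\varepsilon_{\text{DN}}$, according to the algorithm. Then
\[
\rho(\theta)^2\le1-\frac{4\theta(1-\varepsilon-\theta)}{(1+B)^2}\qquad\text{for }0<\theta<1-\varepsilon.
\]
If $\varepsilon<\frac12$, then also $\rho(\frac12)^2\le B^2/(B^2+1-2\varepsilon)$.
\end{theorem}
\begin{proof}
We show that every eigenvector satisfies $-\varepsilon_{\text{ND}}\le\re w\le\varepsilon_{\text{DN}}$ and $|w|\le B$. The first estimate then follows from~\eqref{eq:mod}. The second follows because, for $\theta=\frac12$, the left-hand side of~\eqref{eq:mod} equals $|w|^2/(|w|^2+1\pm2\re w)$.

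The upper bound on $\re w$ is~\eqref{eq:upper}, and the lower bound for $\gamma=0$ was shown in the proof of Theorem~\ref{thm:ND}. Let $\gamma>0$ and $\ell:=\ip{Hy}y$. Both $\ell$ and $2|\ip{Hy}\lambda|$ are at most $\dot\delta/2$, so
\[
E\le\delta+\frac{\dot\delta}2+|\lambda|^2+|Ky|^2\le(2+\kappa)e+\frac{1+\kappa}2\dot\delta.
\]
We multiply by the hat function of height $1$ on $(t_N-1,t_N)$ and integrate by parts. As $|\delta|\le e$, this gives $E_N\le6(1+\kappa)\int_{t_N-1}^{t_N}e$. In $\Omega_N$, the function $\Pi(t):=-\re p(t)=\int_t^{t_N}e+g|y(t_N)|^2$ satisfies $\dot\Pi=-e\le-2\Pi$. Therefore, by~\eqref{eq:trace},
\[
E_N\le6(1+\kappa)\exp(2-2h_N)\,\E_N\le\varepsilon_{\text{ND}}|J|^2.
\]
Since $E_1\ge0$, \eqref{eq:w} gives $\re w\ge-\varepsilon_{\text{ND}}$.

For the imaginary part, with any $\gamma\ge0$, we pair $\dot y(t_j^-)=\frac12(1+w)J_j$ with $y(t_j)$ and use~\eqref{eq:energy}:
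\begin{equation}\label{eq:im}
\frac\E2\im w=\sum_{j=1}^{N-1}\im p(t_j^-)-\sum_{j=1}^{N-1}\im\ip{Ky(t_j)}{y(t_j)}.
\end{equation}
By~\eqref{eq:id}, $\im p$ is constant in each subdomain. So~\eqref{eq:sinh} with $c=2|\im p|$ bounds the modulus of the first sum by $\E/(2\sinh h)$. For the second sum, $\frac{\d}{\d t}|y|^2\le e-2\ell$ and $y(0)=0$ give $\int_0^{t_N}\ell\le\E/2$. Furthermore,
\[
\dot\ell=2\re\ip{Hy}{\lambda-Ky}-2|Hy|^2\le\tfrac12|\lambda-Ky|^2\le(1+\kappa)e+\kappa\ell.
\]
Integrating from $t$ to $t_j$ and averaging over $t\in\Omega_j$, we get
\[
\ell(t_j)\le\int_{\Omega_j}\Big(\frac\ell h+(1+\kappa)e+\kappa\ell\Big).
\]
With~\eqref{eq:K}, \eqref{eq:trace} and $\coth h\ge\max(1,1/h)$, it follows that
\[
\sum_{j=1}^{N-1}|Ky(t_j)|^2\le\kappa\Big(\frac1{2h}+1+\frac{3\kappa}2+\coth h\Big)\E\le\frac52\kappa(1+\kappa)\,\E\coth h.
\]
The Cauchy-Schwarz inequality and~\eqref{eq:trace}, applied in~\eqref{eq:im}, now give
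\[
|\im w|\le\frac1{\sinh h}+\sqrt{10\kappa(1+\kappa)}\coth h.
\]
Hence $|w|\le B$.
\end{proof}

These bounds involve neither $N$, nor the spatial mesh size, nor the size of $\gamma$. For the example above, with subdomains of fixed unscaled length, both algorithms satisfy $\rho(\frac12)=O(\nu^{1/4})$ as $\nu\to0$.

\begin{remark}
The order $\sqrt\kappa$ in $B$ cannot be improved for small $\kappa$, and there is no uniform rate without a bound on $K$. Let $N=2$, and let $A$ be skew-symmetric with eigenvalues $\pm i\sqrt\kappa$. The factor $\exp(-i\sqrt\kappa\,t)$ reduces the mode $i\sqrt\kappa$ to the mode $d=0$, and shows that $1+w$ is a positive multiple of $\coth h_1-i\sqrt\kappa$. Hence ND$_2$ has $\rho(\theta)^2\ge\kappa/(\kappa+\coth^2h_1)$ for all $\theta$.
\end{remark}

\section{Numerical examples}\label{sec:5}

The values below are rounded evaluations of our closed formulas. Eigenvalues and lengths are given in the unscaled variables.

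\subsection{Two subdomains with a final target}

We take $T=1$, $\nu=0.1$ and $\gamma=10$, as in~\cite[Section 4]{GanderLu}. For $\alpha=0.5$, the plots there show that~\eqref{eq:GL} remains optimal in Category II but not in Category III. Corollaries~\ref{cor:II} and~\ref{cor:III} prove both observations. For $\alpha=0.7$, the plots still suggest optimality in Category II, whereas Corollary~\ref{cor:II} excludes it. The reason is that the solution of~\eqref{eq:dstar} corresponds to the eigenvalue $4\cdot10^{-3}$, just below the plotted range $[10^{-2},10^2]$.

By Remark~\ref{rem:L}, DN$_3$ can only break down for $\alpha>0.79$. For $\alpha=0.9$ and the first eigenvalue $\pi^2$ of the Dirichlet Laplacian on $(0,1)$, we find $d-\sigma\tau\approx0.576$. The algorithm thus diverges for every $\theta>0$ when $\gamma\ge0.55$. For $\gamma=10$, it multiplies this mode by about $1+0.61\,\theta$.

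\subsection{Many subdomains}

For the same operator and subdomains of length $0.1$, Theorem~\ref{thm:sym} gives $\bar\rho\approx0.46$ for $\nu=10^{-2}$, $\bar\rho\approx0.073$ for $\nu=10^{-3}$, and $\bar\rho<10^{-4}$ for $\nu=10^{-4}$. These values bound the convergence factor of ND$_2$ with $\theta=\frac12$ for every $N$ and every $\gamma\ge0$.

\section{Conclusion}\label{sec:6}

For two subdomains, we determined the optimal relaxation parameters of Categories II and III for all weights and interface positions. This gives the exact range of validity of the formulas of Gander and Lu, and the exact threshold at which DN$_3$ fails. For many subdomains, the conservation of the Hamiltonian reduces the convergence question to the two ends of the time interval. It yields convergence of ND$_2$ for every matrix and partition when there is no final target, and uniform estimates for advection-diffusion. For symmetric positive semi-definite operators and equal subdomains, $\theta=\frac12$ is the best parameter for ND$_2$ uniformly in $N$, for every final target.

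Some questions remain open. For finite $N>2$ we know the optimal convergence factor only up to $O(N^{-2})$, and only for symmetric operators and equal subdomains. For nonsymmetric operators with $\gamma>0$ and $N>2$, our results need subdomains that are long enough compared with $\sqrt\nu$. Theorem~\ref{thm:ND} shows that some condition on the partition is necessary, but we do not know whether equal lengths suffice. The effect of a discretization in time is not covered by our analysis.

\appendix

\section{Two inequalities for the function \texorpdfstring{$M$}{M}}\label{sec:app}

We show that $M(\xi)=\xi^2/(\xi\coth\xi-1)$ satisfies $M>\xi+1$ and $M_\xi<1$ for $\xi>0$. Since $\coth\xi=1+2/(\exp(2\xi)-1)$, the first inequality is equivalent to $\exp(2\xi)>1+2\xi+2\xi^2$, which holds.

For the second, $M$ is even and analytic near $0$, so $M_\xi(0)=0$. Direct differentiation gives $\xi M_\xi=3M-M^2+\xi^2$, and hence
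\[
\xi M_{\xi\xi}=2\xi-2(M-1)M_\xi.
\]
Suppose that $M_\xi$ reaches the value $1$. At the first such point $\xi>0$ we must have $M_{\xi\xi}\ge0$. But there $\xi M_{\xi\xi}=2(\xi+1-M)<0$, a contradiction.

\end{document}
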